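\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Isotropic subspaces and Gorenstein sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, by linear algebra, of the theorem of Ahn, Migliore and Shin that no Gorenstein algebra has $h$-vector $(1,19,17,19,1)$. The idea is to construct a large isotropic subspace in the middle degree of the algebra. Combined with Macaulay's theorem, the same argument determines all Gorenstein sequences of socle degree $4$ in characteristic different from $2$ and $3$.
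\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hilbert function of a standard graded Artinian Gorenstein algebra is called a {\em Gorenstein sequence}. Such a sequence is always symmetric, but it need not be unimodal. Unimodality first fails in socle degree $4$, where the sequence has the form $(1,a,b,a,1)$. When $b \geq a$ the only restriction is $b \leq \binom{a+1}{2}$ (see \cite{Ha}), so the problem is to decide how far $b$ can fall below $a$.

The first example with $b<a$ was Stanley's $(1,13,12,13,1)$ \cite{St}. Migliore, Nagel and Zanello \cite{MNZ} proved that the least possible $b$ is asymptotic to $(6a)^{2/3}$. Migliore and Zanello \cite{MZ} showed that $a-b=1$ occurs exactly when $a \geq 13$, and they reduced the case $a-b=2$ to the single sequence $(1,19,17,19,1)$. Ahn, Migliore and Shin \cite[Theorem 4.1]{AMS} then proved that this sequence is not Gorenstein in characteristic zero. Some further codimensions were settled in \cite{CGIZ} and \cite{BGIZ}.

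The proof in \cite{AMS} is the only earlier one that we know. It first establishes new results on the equality case of Green's hyperplane restriction theorem. It then eliminates, one at a time, the possible Hilbert functions of the algebra modulo one and two general linear forms. The cases call for Gotzmann's persistence theorem, Betti tables of lex ideals, and lifting theorems for hyperplane sections of space curves.

In this paper we give a proof that needs none of these tools and has no such case analysis. Its only inputs are Gorenstein duality and linear algebra. If $A$ is Gorenstein with $h$-vector $(1,a,b,a,1)$, then multiplication is a nondegenerate symmetric bilinear form on $A_2$. A subspace on which this form vanishes identically (an {\em isotropic} subspace) therefore has dimension at most $b/2$. We show that if $a-b \geq 2$ then there is an isotropic subspace of dimension at least $9$, so that $b \geq 18$.

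In more detail, Section \ref{background} collects the standard facts that we use. In Section \ref{isotropic} we deform a general linear form $x$ to $x-tv$ and follow the kernel of multiplication on $A_1$. The Taylor coefficients of the moving kernel, multiplied by $x$, span an isotropic subspace. Its dimension is bounded below by a sum of three ranks (Proposition \ref{P:isotropic}), and the differences of these ranks form a Hilbert function (Proposition \ref{P:ideal}). Together these give one inequality, Theorem \ref{T:inequality}.

In Section \ref{classification} we read off the theorem of Ahn, Migliore and Shin (Theorem \ref{T:main}) and their classification for $a-b=2$ (Corollary \ref{C:r-2}). The inequality turns out to be sharp for every value of $a-b$, and so it classifies all non-unimodal Gorenstein sequences of socle degree $4$ (Theorem \ref{T:all}). As far as we know, this last result is new.

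Several of our ingredients come from elsewhere. Differentiating the kernel of a general multiplication map is a device from Gordan--Noether theory; its first-order form is the ``ker-coker principle'' of Bricalli, Favale and Pirola \cite{BFP}. The chains in Proposition \ref{P:isotropic} are a power series version of those in Kronecker's theory of singular pencils \cite[Chapter XII]{Ga}, and the shift of indices that proves isotropy is the one used in the Lenard--Magri recursion \cite{Ma}. Proposition \ref{P:ideal} is an algebraic version of the classical fact that, at a general point of a projective variety, the derivatives of each fundamental form lie in the preceding one (see \cite{GH}). Comparing degrees $2$ and $3$ modulo a general linear form is the starting point of \cite{MNZ}, \cite{MZ} and \cite{AMS} as well, and the examples are built by Stanley's method \cite{St}.

We end with a word on the characteristic. Our argument divides only by $2$ and $3$. Thus it covers characteristic zero, which is the setting of \cite[Theorem 4.1]{AMS}, and also every characteristic $p \geq 5$.

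\section{Background} \label{background}

Throughout, $\kk$ is a field with $\chr \kk \neq 2,3$. Extending the field changes neither the Hilbert function nor the Gorenstein property, so we assume that $\kk$ is infinite. All algebras $A = \bigoplus_{i \geq 0} A_i$ are standard graded $\kk$-algebras, and $\dim$ means dimension over $\kk$. An Artinian algebra $A$ of socle degree $e$ is Gorenstein if and only if $\dim A_e = 1$ and the multiplication pairings
\[
A_i \times A_{e-i} \longrightarrow A_e \cong \kk
\]
are perfect.

\begin{nota} \label{N:setup}
Let $A$ be an Artinian Gorenstein algebra with $h$-vector $(1,a,b,a,1)$. Choose $x \in A_1$ so that the rank $\rho$ of $\times x : A_1 \to A_2$ is as large as possible, and set
\[
K = \{ y \in A_1 \mid xy = 0 \}, \qquad B = A/(x).
\]
\end{nota}

A linear form $y$ satisfies $xyA_2 = 0$ if and only if $xy=0$. Hence $K$ is the orthogonal complement of $xA_2 \subseteq A_3$, and multiplication induces a perfect pairing
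\begin{equation} \label{E:pairing}
K \times B_3 \longrightarrow A_4 .
\end{equation}
In particular $\dim B_3 = a - \rho$. Since $\dim B_2 = b - \rho$, we have
\begin{equation} \label{E:difference}
\dim B_3 - \dim B_2 = a-b.
\end{equation}

The next lemma, which is standard, is the only way in which the generality of a linear form will be used.

\begin{lem} \label{L:lift}
Let $M(t)$ be a matrix over $\kk[t]$ such that $\rank M(\lambda) \leq \rank M(0)$ for all $\lambda \in \kk$. Then every $y_0 \in \ker M(0)$ is the constant term of a vector $y(t)$ over $\kk[[t]]$ with $M(t)y(t) = 0$.
\end{lem}

\begin{proof}
Let $s = \rank M(0)$. The minors of size $s+1$ vanish at every $\lambda \in \kk$, so they are zero and $M(t)$ has rank $s$. Its Smith normal form over $\kk[[t]]$ thus has $s$ nonzero entries, and setting $t=0$ shows that all of them are units. So $M(t) = P(t) E Q(t)$, where $E$ is constant and $P(t)$, $Q(t)$ are invertible over $\kk[[t]]$. Take $y(t) = Q(t)^{-1}Q(0)y_0$.
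\end{proof}

The rest of this section is not needed for Theorem \ref{T:main}. It is used only in the classification results that follow that theorem.

\begin{defn}
Given positive integers $m$ and $i$, there is a unique expression $m = \binom{m_i}{i} + \dots + \binom{m_j}{j}$ with $m_i > \dots > m_j \geq j \geq 1$. We put
\[
m^{\langle i \rangle} = \binom{m_i+1}{i+1} + \dots + \binom{m_j+1}{j+1}.
\]
\end{defn}

\begin{thm}[{Macaulay; see \cite[Theorem 4.2.10]{BH}}] \label{T:Macaulay}
A sequence $(1,c_1,\dots,c_e)$ of positive integers is the $h$-vector of an Artinian algebra if and only if $c_{i+1} \leq c_i^{\langle i \rangle}$ for $1 \leq i < e$.
\end{thm}

Recall that an Artinian algebra is {\em level} if its socle lies in a single degree. We will use two well-known constructions.

\begin{lem} \label{L:constructions}
\begin{itemize}
\item[(a)] If $D$ is a level algebra with $h$-vector $(1,d_1,d_2,d_3)$, then
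\[
(1,\ d_1+d_3,\ 2d_2,\ d_1+d_3,\ 1)
\]
is a Gorenstein sequence.
\item[(b)] If $(1,a,b,a,1)$ is a Gorenstein sequence, then so is $(1,a+1,b+1,a+1,1)$.
\end{itemize}
\end{lem}

For (a) one takes the trivial extension of $D$ by its canonical module (see \cite{Re} and \cite[Example 4.3]{St}). For (b) one adds the fourth power of a new variable to the Macaulay dual generator.

\section{An isotropic subspace in the middle degree} \label{isotropic}

We begin with the construction on which the paper rests.

\begin{pro} \label{P:isotropic}
In the setting of Notation \ref{N:setup}, every $v \in A_1$ satisfies
\[
b \ \geq \ 2 \left( \dim vB_2 + \dim v^2B_1 + \dim v^3B_0 \right).
\]
\end{pro}

\begin{proof}
Call an infinite sequence $y_0,y_1,y_2,\dots$ in $A_1$ a {\em chain} if $(x-tv)\sum_i y_it^i = 0$, that is, if
\[
xy_0 = 0 \quad \text{and} \quad xy_{i+1} = vy_i \ \text{ for all } i \geq 0.
\]
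By Lemma \ref{L:lift} and the choice of $x$, every element of $K$ is the first term of a chain. Let $Z_j \subseteq A_2$ be the span of the products $xy_i$, taken over all chains and all $i \leq j$. Thus $0 = Z_0 \subseteq Z_1 \subseteq Z_2 \subseteq Z_3$.

For any two chains $(y_i)$ and $(z_i)$ we have $xy_iz_j = vy_{i-1}z_j = xy_{i-1}z_{j+1}$ whenever $i \geq 1$. Repeating this step gives
\[
xy_iz_j = xy_0z_{i+j} = 0 \quad \text{for all } i,j \geq 0.
\]
Hence $(xy_i)(xz_j) = 0$, so $Z_3$ is isotropic and
\begin{equation} \label{E:half}
b \geq 2 \dim Z_3 .
\end{equation}

Now fix $j \in \{1,2,3\}$. Every chain satisfies $x^iy_i = v^iy_0$, by induction on $i$. Since $xy_0=0$, it follows that $x^jy_i = 0$ for $i<j$. So multiplication by $x^{j-1}$ kills $Z_{j-1}$ and maps $Z_j$ onto $v^jK$. Therefore
\[
\dim Z_j/Z_{j-1} \ \geq \ \dim v^jK \ = \ \dim v^jB_{3-j}.
\]
The equality holds because, by Gorenstein duality and \eqref{E:pairing}, both sides equal the rank of the pairing $K \times A_{3-j} \to A_4$ given by $(y,g) \mapsto v^jyg$. Summing over $j$ and using \eqref{E:half} completes the proof.
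\end{proof}

The three spaces in Proposition \ref{P:isotropic} belong to the filtration
\[
0 \subseteq v^3B_0 \subseteq v^2B_1 \subseteq vB_2 \subseteq B_3 .
\]
Write $F_i = v^{3-i}B_i$ for $0 \leq i \leq 3$, and $F_{-1} = 0$. We next show that, for general $v$, the successive quotients are the components of a graded algebra.

\begin{pro} \label{P:ideal}
For a general $v \in B_1$ there is a homogeneous ideal $J \subseteq B$ (possibly the unit ideal) such that
\[
(B/J)_i \cong F_i/F_{i-1} \quad \text{for } 0 \leq i \leq 3.
\]
\end{pro}

\begin{proof}
Choose $v$ so that each of the maps $\times v^{3-i} : B_i \to B_3$ has the largest possible rank. These are finitely many nonempty open conditions on $v$. Let $N_i \subseteq B_i$ be the kernel of this map. The induced surjection $B_i \to F_i/F_{i-1}$ has kernel
\[
J_i = N_i + vB_{i-1}.
\]
Put $J_i = B_i$ for $i \geq 4$. To prove that $J = \bigoplus_i J_i$ is an ideal, it is enough to show that $wg \in J_{i+1}$ whenever $w \in B_1$, $g \in N_i$ and $0 \leq i \leq 2$.

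Let $j = 3-i$. By Lemma \ref{L:lift} there is a power series $g + g't + \cdots$ with coefficients in $B_i$ such that
\[
(v+tw)^j(g + g't + \cdots) = 0.
\]
The coefficient of $t$ gives $v^{j-1}(jwg + vg') = 0$, that is, $jwg + vg' \in N_{i+1}$. Since $j \in \{1,2,3\}$ is invertible in $\kk$, we get $wg \in N_{i+1} + vB_i = J_{i+1}$.
\end{proof}

Combining the two propositions, we obtain our main inequality.

\begin{thm} \label{T:inequality}
Let $(1,a,b,a,1)$ be a Gorenstein sequence with $a>b$. Then there is an Artinian algebra $C$ whose $h$-vector $(1,c_1,c_2,c_3)$ satisfies
\[
c_3 \geq a-b \qquad \text{and} \qquad b \geq 6 + 4c_1 + 2c_2 .
\]
\end{thm}

\begin{proof}
Take $v$ and $J$ as in the proof of Proposition \ref{P:ideal}, and let $C = B/J$ and $c_i = \dim C_i$. By \eqref{E:difference},
\[
c_3 = \dim B_3 - \dim vB_2 \geq \dim B_3 - \dim B_2 = a-b > 0.
\]
In particular $C \neq 0$, so $c_0 = 1$. Since $\dim F_i = c_0 + \dots + c_i$, Proposition \ref{P:isotropic}, applied to a lift of $v$ to $A_1$, gives
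\[
b \geq 2 \big( (1+c_1+c_2) + (1+c_1) + 1 \big) = 6 + 4c_1 + 2c_2 . \qedhere
\]
\end{proof}

\section{Classification of Gorenstein sequences of the form $(1,a,b,a,1)$} \label{classification}

We can now prove the theorem of Ahn, Migliore and Shin.

\begin{thm} \label{T:main}
Assume that $\chr \kk \neq 2,3$. If $(1,a,b,a,1)$ is a Gorenstein sequence with $a - b \geq 2$, then $b \geq 18$. In particular, $(1,19,17,19,1)$ is not a Gorenstein sequence.
\end{thm}

\begin{proof}
Let $C$ be as in Theorem \ref{T:inequality}. Then $c_3 \geq 2$, and so $C_2 \neq 0$. Since $C_2$ is spanned by squares, there is a $z \in C_1$ with $z^2 \neq 0$. If $c_2 = 1$, then $C_2 = \kk z^2$ and
\[
C_3 = z^2C_1 \subseteq zC_2 = \kk z^3,
\]
which contradicts $c_3 \geq 2$. Hence $c_2 \geq 2$, and this forces $c_1 \geq 2$. We conclude that $b \geq 6 + 8 + 4 = 18$.
\end{proof}

To turn this bound into a classification we need examples. The following converse to Theorem \ref{T:inequality} supplies them.

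\begin{pro} \label{P:converse}
Let $C$ be an Artinian algebra with $h$-vector $(1,c_1,c_2,c_3)$, and let $b \geq 6+4c_1+2c_2$. Then $(1,b+c_3,b,b+c_3,1)$ is a Gorenstein sequence.
\end{pro}

\begin{proof}
Adjoin two variables of degree $1$ to $C$, and let $D$ be the quotient of $C[u_1,u_2]$ by all forms of degree at least $4$. Multiplication by $u_1$ is injective on $D_i$ for $i \leq 2$, so $D$ is level. Its $h$-vector $(1,d_1,d_2,d_3)$ is given by
\[
d_1 = 2+c_1, \qquad d_2 = 3+2c_1+c_2, \qquad d_3 = 4+3c_1+2c_2+c_3 .
\]
Thus $2d_2 = 6+4c_1+2c_2$ and $d_1+d_3 = 2d_2+c_3$. Lemma \ref{L:constructions}(a) settles the case $b = 2d_2$, and Lemma \ref{L:constructions}(b) gives every larger $b$.
\end{proof}

In particular we recover \cite[Corollary 4.2]{AMS}.

\begin{cor} \label{C:r-2}
The sequence $(1,r,r-2,r,1)$ is Gorenstein exactly when $r \geq 20$.
\end{cor}

\begin{proof}
Necessity is Theorem \ref{T:main}. For sufficiency, apply Proposition \ref{P:converse} to $C = \kk[y,z]/(yz,y^4,z^4)$, whose $h$-vector is $(1,2,2,2)$.
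\end{proof}

With Macaulay's theorem, the other values of $a-b$ are no harder.

\begin{thm} \label{T:all}
Assume that $\chr \kk \neq 2,3$, and let $a > b$ be positive integers. Let $m$ be the least positive integer with $m^{\langle 2 \rangle} \geq a-b$, and let $n$ be the least positive integer with $\binom{n+1}{2} \geq m$. Then $(1,a,b,a,1)$ is a Gorenstein sequence if and only if
\[
b \geq 6 + 4n + 2m .
\]
\end{thm}

\begin{proof}
Suppose that the sequence is Gorenstein, and let $C$ be as in Theorem \ref{T:inequality}. Theorem \ref{T:Macaulay} gives $c_2^{\langle 2 \rangle} \geq c_3 \geq a-b$, so $c_2 \geq m$. It also gives $\binom{c_1+1}{2} \geq c_2 \geq m$, so $c_1 \geq n$. Hence $b \geq 6+4n+2m$.

Conversely, $(1,n,m,a-b)$ is the $h$-vector of an Artinian algebra by Theorem \ref{T:Macaulay}. If $b \geq 6+4n+2m$, then Proposition \ref{P:converse} applies to it.
\end{proof}

\begin{exmp}
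For $a-b \leq 20$, Theorem \ref{T:all} gives the following values.
\[
\begin{array}{c|cccccccccc}
a-b & 1 & 2 & 3,4 & 5 & 6,7 & 8\text{--}10 & 11 & 12,13 & 14\text{--}16 & 17\text{--}20 \\ \hline
\text{least } b & 12 & 18 & 20 & 26 & 28 & 30 & 36 & 38 & 40 & 42
\end{array}
\]
The first column says that Stanley's example is the smallest one, which was proved in every characteristic in \cite{MZ}. The table also settles the codimensions $a = 21, 22, 23$, left open in \cite{BGIZ}: the least values of $b$ are $19$, $20$ and $20$, respectively.
\end{exmp}

\begin{rem}
For $s \geq 3$, the full Perazzo algebra of type $s$ and socle degree $4$ has $a = s + \binom{s+2}{3}$ and $b = s(s+1)$. Here $a-b = \binom{s}{3}$, so $m = \binom{s-1}{2}$, $n = s-2$ and $6+4n+2m = b$. The bound in Theorem \ref{T:all} is a nondecreasing function of $a-b$, so no smaller $b$ occurs in this codimension. This is the socle degree $4$ case of the full Perazzo conjecture of \cite{BGIZ}. A proof of that conjecture in all socle degrees, by other methods, is announced in the preprint \cite{Ca}, on which we do not rely.
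\end{rem}

\end{document}
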